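# Consecutive terms of a permutation of the integers: two problems of Erdős, Freud and Hegyvári

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a permutation $(a_n)$ of the positive integers with $\operatorname{lcm}(a_n,a_{n+1})\ll n\log n$. This order of magnitude is optimal, and the result proves a conjecture of Tenenbaum in a stronger form. One can also require that the largest of any $k+1$ consecutive terms be a multiple of the others. For the companion problem on greatest common divisors, we give a formula that determines the extremal constant to any desired accuracy, and we show that this constant exceeds $1/2$.

## 1. Introduction

A *permutation* is a sequence $a_1,a_2,\ldots$ in which every positive integer occurs exactly once. We write $[a,b]$ for the least common multiple. In 1983, Erdős, Freud and Hegyvári [EFH] asked how small $[a_n,a_{n+1}]$ can be kept along a permutation, and how large $\gcd(a_n,a_{n+1})$ can be kept.

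### Least common multiples

The following bounds for $[a_n,a_{n+1}]$ were known to be attainable.

| Source | Bound |
|---|---|
| Erdős, Freud and Hegyvári [EFH], 1983 | $n\exp(C\sqrt{\log n}\,\log\log n)$ |
| Chen and Ji [CJ], 2011 | $n\exp\big((2\sqrt2+o(1))\sqrt{\log n\log\log n}\big)$ |
| Mazet and Saias [MS], 2020 | $Cn(\log n)^2$ |

In the other direction, Saias [S1, Théorème 3] proved that every permutation satisfies
$$\limsup_{n\to\infty}\frac{[a_n,a_{n+1}]}{n\log n}>0. \tag{1}$$
In 1995, Tenenbaum [T] conjectured that $n(\log n)^{1+o(1)}$ is attainable; see also [MS, §1]. We prove this with no loss at all in the order of magnitude.

**Theorem 1.** *There is a permutation with $[a_n,a_{n+1}]<7.2\,n\log n$ for all sufficiently large $n$.*

By (1), the optimal order is therefore exactly $n\log n$.

The permutation of Mazet and Saias has the further property that each term divides, or is divisible by, the next. We obtain the optimal order under this restriction too, and for any fixed number of consecutive terms.

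**Theorem 2.** *For every $k\ge1$ there is a permutation in which the largest of any $k+1$ consecutive terms is a multiple of all the others, and*
$$\sqrt{n\log n}\ \ll_k\ a_n\ \ll_k\ n\log n\qquad(n\ge2). \tag{2}$$
*In particular, $[a_n,a_{n+1},\ldots,a_{n+k}]\ll_k n\log n$.*

The upper bound in (2) is optimal by (1). Given the upper bound, the lower bound is optimal as well (Proposition 5).

### Greatest common divisors

Put
$$\kappa=\sup\ \liminf_{n\to\infty}\frac{\gcd(a_n,a_{n+1})}{n},$$
where the supremum is over all permutations. Erdős, Freud and Hegyvári proved that $1/2\le\kappa\le61/90$, and suggested that $1/2$ is the true value. I know of no later improvement of either bound.

**Theorem 3.** *We have*
$$\frac12<\frac{90}{179}\le\kappa\le\frac7{12}.$$
*Moreover, $\kappa$ is given by the limit formula of Proposition 7, and is effectively computable to any prescribed accuracy.*

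We do not obtain a closed form for $\kappa$, nor the best constant in Theorem 1.

### Method

We use the method by which Saias [S2], building on Tenenbaum [T], constructs long *finite* paths in the divisor graph. Integers are grouped recursively into blocks by their largest prime factor, and neighbouring blocks are joined by connectors. The length of the path is then governed by the Buchstab recursion for the Schinzel–Szekeres function. From [S2] we also take the use of powers of $2$ to adjust the size of a connector.

An infinite permutation needs such a path at every scale, and these paths must be disjoint. Mazet and Saias secure disjointness by using each largest prime factor at only one scale, which costs a logarithm. We run the recursion on odd integers only, and let the exponent of $2$ record the scale. The whole recursion can then be reused at every scale.

The proof of Theorem 3 is independent of this construction. It also groups integers by their large prime factors and joins the groups by connectors.

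## 2. The tree and its tour

Let $P^-(m)$ be the least prime factor of $m$, with $P^-(1)=\infty$. The Schinzel–Szekeres function is defined by $F(1)=1$ and
$$F(p_1\cdots p_s)=\max_{1\le i\le s}p_1\cdots p_{i-1}p_i^2\qquad(p_1\ge\cdots\ge p_s\text{ primes}).$$
Thus $mP^-(m)\le F(m)\le m^2$ for $m>1$, and
$$F(mp)=\max\{F(m),mp^2\}\qquad\text{for primes }p\le P^-(m). \tag{3}$$

Let $\mathcal T(x)$ be the set of odd $u$ with $F(u)\le x$, and put $T(x)=|\mathcal T(x)|$. We use two known estimates:
$$\#\{m:F(m)\le x\}\ll\frac{x}{\log x},\qquad T(x)\sim\tau\frac{x}{\log x},\quad \tau=0.4178\ldots \tag{4}$$
The orders of magnitude are due to Saias; see [S1] and [S2, Lemme 4.2]. The asymptotic formula is due to Weingartner [W, Theorem 10 and Table 2, with $y=1$, $z=2$]. We need it only for the numerical constant in Theorem 1.

Fix $x\ge4$, and let $q_1=3<q_2<\cdots$ be the odd primes. Make $\mathcal T(x)$ into a tree with root $1$, in which the parent of $u>1$ is $u/P^-(u)$. By (3), the children of a vertex $b$ are $bq_1,\ldots,bq_h$, where $q_1,\ldots,q_h$ are the odd primes not exceeding $\min\{P^-(b),\sqrt{x/b}\}$. Define words recursively by
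$$W(b)=b,\ W(bq_1),\ \ldots,\ W(bq_h),\ b.$$
We call $W(1)$ the *tour* of $\mathcal T(x)$. Each vertex occurs in it exactly twice.

A *step* $u\to v$ is a pair of consecutive letters of the tour. Every step has one of four types:

- (a) $b\to b$, where $b$ has no children;
- (b) $b\to bq_1$, from a vertex to its first child;
- (c) $bq_l\to bq_{l+1}$, from the second occurrence of a child to the first occurrence of the next child;
- (d) $bq_h\to b$, from the last child back to its parent.

Put $w_x(u)=uP^-(u)$ for $u>1$, and $w_x(1)=\sqrt x$. Then
$$2u\le w_x(u)\le x\qquad(u\in\mathcal T(x)). \tag{5}$$

**Lemma 4.**

1. *Every step $u\to v$ satisfies $[u,v]\le w_x(v)$ and $[u,v]\le2w_x(u)$. The factor $2$ can be omitted unless the step has type (c).*
2. *A given integer equals $[u,v]$ for at most four steps $u\to v$.*

*Proof.* For type (a), part 1 follows from (5). For types (b) and (d), the least common multiple is the child $bq$. It is at most $w_x(bq)$ by (5). It is at most $w_x(b)$ because $q\le P^-(b)$ when $b>1$, and $q\le\sqrt x$ when $b=1$.

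For type (c) we have
$$[u,v]=bq_lq_{l+1},\qquad w_x(u)=bq_l^2,\qquad w_x(v)=bq_{l+1}^2,$$
and Bertrand's postulate gives $q_{l+1}\le2q_l$. This proves part 1.

For part 2, we show that a step is determined by its type and by $c=[u,v]$. In type (a), $c$ is the vertex. In types (b) and (d), $c$ is the child. In type (c), we recover $q_l=P^-(c)$ and then $b=c/(q_lq_{l+1})$. ∎

## 3. Proof of Theorem 1

For odd $u>1$ and $i\ge0$, define the *level* of $u2^i$ to be the least $j\ge1$ such that
$$F(u)\le4^j\qquad\text{and}\qquad uP^-(u)2^i\le2\cdot4^j. \tag{6}$$
For $u\in\mathcal T(4^j)\setminus\{1\}$, let $B_j(u)$ be the set of numbers $u2^i$ of level $j$. These finite sets partition the positive integers that are not powers of $2$.

Fix such $j$ and $u$. By (5), the second inequality in (6) holds for $i=0$ and $i=1$. The two largest exponents for which it holds satisfy $uP^-(u)2^i>2\cdot4^{j-1}$, so they give numbers of level exactly $j$. Hence $|B_j(u)|\ge2$, and
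$$uP^-(u)2^i\le4^j\qquad\text{if }u2^i=\min B_j(u). \tag{7}$$

**Construction.** Put $a_1=1$, and follow it by stages $1,2,3,\ldots$. Stage $j$ is obtained from the tour of $\mathcal T(4^j)$ as follows.

- Delete the initial letter $1$, and replace the final letter $1$ by $2^j$.
- For each vertex $u>1$, replace its second occurrence by $\min B_j(u)$. Replace its first occurrence by the other elements of $B_j(u)$, in decreasing order.

Every positive integer occurs exactly once. The permutation begins
$$1\ ;\ 2\ ;\ 6,3,4\ ;\ 24,36,18,9,12,20,10,30,15,5,14,42,21,7,8\ ;\ \ldots$$

**The least common multiples.** Suppose that $a_{n+1}$ lies in stage $j$, and put $x=4^j$. Write $a_n=u2^i$ and $a_{n+1}=v2^{i'}$ with $u,v$ odd. The term preceding stage $j$ is $2^{j-1}$, and it plays the role of the deleted letter $1$. So either $u=v$, or $u\to v$ is a step of the tour.

By (6), and because $w_x(1)=2^j$, we have
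$$w_x(u)2^i\le2x,\qquad w_x(v)2^{i'}\le2x.$$
For a step of type (c) we also have $w_x(u)2^i\le x$, by (7). Thus Lemma 4, or (5) if $u=v$, gives
$$[a_n,a_{n+1}]=[u,v]\,2^{\max(i,i')}\le2x.$$

**The position.** Counting the earlier stages and using (4), we get
$$n\ge\sum_{l=1}^{j-1}2\big(T(4^l)-1\big)=\Big(\frac{2\tau}{3}+o(1)\Big)\frac{x}{\log x}.$$
Hence $n\log n\ge(2\tau/3+o(1))x$, and so
$$[a_n,a_{n+1}]\le(3/\tau+o(1))\,n\log n.$$
Since $3/\tau<7.19$, the theorem follows. ∎

## 4. Proof of Theorem 2

Put $L=2^{4k}$. For $j\ge1$ put $x_j=L^{2j}$ and $w_j=w_{x_j}$, so that $w_j(1)=L^j$. Implied constants in this section may depend on $k$.

**Connectors.** For each $j\ge1$ and each step $u\to v$ in the tour of $\mathcal T(x_j)$, choose a *connector*
$$[u,v]\,2^e\in(2Lx_j,\ 2Lx_{j+1}]\qquad\text{with $e$ odd}. \tag{8}$$
We have $[u,v]\le x_j$ by Lemma 4 and (5), and the endpoints of the interval have ratio $2^{8k}$. So there are $4k\ge4$ admissible exponents $e$, all positive. By Lemma 4(2), the connectors for a given $j$ can be chosen distinct. The intervals in (8) are disjoint, so all connectors are then distinct. Let $\mathcal C$ be the set of all connectors.

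**Runs.** Put $D_0=\varnothing$ and, for $j\ge1$,
$$D_j=\{u2^i:\ u\in\mathcal T(x_j),\ i\ge0,\ w_j(u)2^i\le Lx_j\}.$$
For $u=1$ the last condition reads $2^i\le L^{j+1}$. The sets $D_j$ therefore increase with $j$. We claim that
$$\{m:m\le\sqrt{x_j}\}\subseteq D_j\subseteq\{m:F(m)\le Lx_j\}. \tag{9}$$
If $m=u2^i\le\sqrt{x_j}$ with $u$ odd, then $F(u)\le u^2\le x_j$ and $w_j(u)2^i\le m\sqrt{x_j}\le x_j$. This gives the first inclusion. The second follows from (3) and (5), since
$$F(u2^i)\le\max\{F(u),u2^{i+1}\}\le\max\{F(u),w_j(u)2^i\}.$$

For $u\in\mathcal T(x_j)$, let $E_j(u)$ be the set of elements of $D_j\setminus(D_{j-1}\cup\mathcal C)$ with odd part $u$. By (9), these finite sets partition $\mathbb N\setminus\mathcal C$.

We show that $|E_j(u)|\ge2k$. Since $w_j(u)\le x_j$, the integers $i$ with
$$x_j<w_j(u)2^i\le Lx_j$$
are $4k$ consecutive positive integers. The corresponding numbers $u2^i$ lie in $D_j$. For $j\ge2$ they do not lie in $D_{j-1}$: if $u>1$ this is because $Lx_{j-1}\le x_j$, and if $u=1$ it is because $2^i>L^j$. Half of them have $i$ even, and these are not connectors. This proves the claim.

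Split each $E_j(u)$ into two lists, called *runs*, each of length at least $k$.

**Construction.** To form stage $j$, take the tour of $\mathcal T(x_j)$. Replace the two occurrences of each vertex $u$ by the two runs of $E_j(u)$, and insert at each step its connector. Concatenating stages $1,2,3,\ldots$ gives a permutation.

**Divisibility.** Let $c2^e$, with $c$ odd, be a connector in stage $j$. Let $u2^i$ belong to one of the two adjacent runs. Then $u\mid c$, and Lemma 4 and (8) give
$$c2^i\le2w_j(u)2^i\le2Lx_j<c2^e.$$
So $i<e$, and $u2^i$ divides the connector.

Now take any $k+1$ consecutive terms. If they include a connector, the other $k$ terms lie in the two adjacent runs, and hence divide it. Otherwise they lie in a single run, or in the two runs of powers of $2$ that meet between successive stages. They then have the same odd part, so again the largest is a multiple of the others.

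**Size.** Let $a_n$ lie in stage $j\ge2$. It is either a connector satisfying (8) or an element of $D_j\setminus D_{j-1}$. By (8) and (9),
$$\sqrt{x_{j-1}}<a_n\le2Lx_{j+1}. \tag{10}$$
The length of stage $l$ lies between $T(x_l)$ and $|D_l|+2T(x_l)$. By (4) and (9), it is $\asymp x_l/\log x_l$. Since $(x_l)$ is a geometric progression, we get $n\asymp x_j/\log x_j$, that is, $x_j\asymp n\log n$.

Now (10) gives (2). The finitely many terms of stage $1$ affect only the constants. ∎

The next proposition shows that the lower bound in (2) cannot be improved.

**Proposition 5.** *Suppose a permutation satisfies $[a_n,a_{n+1}]\le H(n)$ for all $n$, where $H$ is nondecreasing. Then $a_n\le\sqrt{H(n)}$ for infinitely many $n$.*

*Proof.* Let $p$ be a prime not dividing $a_1$, and let $n$ be the index with $a_n=p$. If $p^2\le H(n)$, then $n$ has the required property.

Otherwise, let $l+1\le n$ be the first index with $p\mid a_{l+1}$. Then
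$$pa_l\le[a_l,a_{l+1}]\le H(l)\le H(n)<p^2.$$
Hence $a_l<p$ and $a_l^2<H(l)$, so $l$ has the required property. Both $n$ and $l$ tend to infinity with $p$. ∎

## 5. Greatest common divisors

A *string* is a finite sequence $P=(b_1,\ldots,b_r)$ of distinct positive integers, of length $|P|=r\ge1$. Put
$$d(P)=\min_{i<r}\gcd(b_i,b_{i+1}),$$
with $d(P)=b_1$ if $r=1$. Every term of $P$ is at least $d(P)$. Define the *gain* of $P$ by
$$g(P)=\sum_{i=1}^r\frac2{b_i}-\frac{r+1}{d(P)}.$$
If $mP$ denotes the string $(mb_1,\ldots,mb_r)$, then $g(mP)=g(P)/m$.

Fix an integer $z\ge2$. Call an integer *smooth* if all its prime factors are at most $z$, and *rough* if they all exceed $z$. Every positive integer is uniquely the product of a smooth and a rough integer. Put
$$\Pi_z=\prod_{p\le z}\Big(1-\frac1p\Big),\qquad G_z=\Pi_z\,\sup_{\mathcal F}\sum_{P\in\mathcal F}g(P),$$
where $\mathcal F$ runs over finite, possibly empty, families of pairwise disjoint strings of smooth integers.

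**Lemma 6.** *Every string satisfies $g(P)\le\frac27\sum_i1/b_i$. Consequently $0\le G_z\le2/7$.*

*Proof.* The second assertion follows from the first, because the reciprocals of the smooth integers sum to $1/\Pi_z$.

The numbers $t_i=d(P)/b_i$ are distinct and lie in $(0,1]$. The first assertion is equivalent to
$$\sum_{i=1}^rt_i\le\frac7{12}(r+1). \tag{11}$$
Two neighbouring values have the form $\theta/u$ and $\theta/v$, where $\theta=d(P)/\gcd(b_i,b_{i+1})\le1$ and $u,v$ are distinct positive integers. Call a value *heavy* if it exceeds $1/2$, and *light* otherwise. We use two facts.

- A neighbour of a heavy value $t$ equals $t/v$ for some integer $v\ge2$. In particular it is light.
- Two neighbouring light values have sum at most $3/4$, unless $\{u,v\}=\{2,3\}$, in which case the sum is at most $5/6$. (If $u$ or $v$ is $1$, use $\theta\le1/2$.)

By pairing them off, any $m$ consecutive light values have sum at most $(5m+1)/12$.

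Put $t_0=t_{r+1}=0$. Mark the positions $0$ and $r+1$, and the positions of all heavy values. Let $\alpha<\beta$ be consecutive marks, with $m=\beta-\alpha-1$ light values between them. We show that
$$\sigma:=\frac{t_\alpha+t_\beta}2+\sum_{\alpha<i<\beta}t_i\le\frac7{12}(m+1).$$
Summing over consecutive marks then gives (11).

If $\alpha=0$ or $\beta=r+1$, then $\sigma\le(m+1)/2$. Otherwise $t_\alpha$ and $t_\beta$ are both heavy, and $m\ge1$.

*Case $m=1$.* Let $t$ be the light value. The heavy values are $ut$ and $vt$ for some integers $u>v\ge2$. Since $t\le1/u$,
$$\sigma=\frac{(u+v+2)t}{2}\le\frac{2u+1}{2u}\le\frac76.$$

*Case $m=2$.* If the light values have sum at most $3/4$, then $\sigma\le7/4$. Otherwise they are $\theta/2$ and $\theta/3$, with $9/10<\theta\le1$. The heavy neighbour of $\theta/2$ must then be $\theta$. The heavy neighbour of $\theta/3$ is $2\theta/3$ or $\theta$, and the latter is excluded because the values are distinct. Hence $\sigma=5\theta/3<7/4$.

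*Case $m\ge3$.* Here $\sigma\le1+(5m+1)/12\le7(m+1)/12$. ∎

**Proposition 7.** *For every integer $z\ge2$,*
$$\frac1{2-G_z}\le\kappa\le\frac{1+2/z}{2-G_z}.$$
*In particular, $\kappa=\lim_{z\to\infty}1/(2-G_z)$.*

*Proof of the lower bound.* Fix a family $\mathcal F$ as above, and put $\lambda=2-\Pi_z\sum_{P\in\mathcal F}g(P)$. This is positive by Lemma 6.

The strings $mP$, with $P\in\mathcal F$ and $m$ rough, are pairwise disjoint. Call an integer *free* if it lies in none of them, and regard each free integer as a string of length one. We now have a partition of $\mathbb N$ into strings $Q$. There are $\Pi_zX+O(1)$ rough integers up to $X$, so
$$
\begin{aligned}
M(X)&:=\sum_{d(Q)\le X}(|Q|+1)\\
&=\Pi_zX\sum_{P\in\mathcal F}\frac{|P|+1}{d(P)}+2X\Big(1-\Pi_z\sum_{P\in\mathcal F}\sum_{b\in P}\frac1b\Big)+O(1)\\
&=\lambda X+O(1).
\end{aligned}
$$

List the strings in nondecreasing order of $d(Q)$, and write down the first. Suppose that the last string written ends in $b$. Let $Q'$ be the first unused string in the list, and let $b'$ be its first term. Choose an unused free integer $c>bb'$ divisible by $bb'$. One exists, because $bb'2^e$ is free for all large $e$. Write the connector $c$ and then $Q'$, and declare both used. Repeating this produces a permutation.

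Suppose that $a_n$ is a term of a written string $Q$, or the connector following it. Then $n\le M(d(Q))$. Also $\gcd(a_n,a_{n+1})\ge d(Q)$: this is clear inside $Q$, and at the connector we have
$$\gcd(b,c)=b\ge d(Q),\qquad \gcd(c,b')=b'\ge d(Q')\ge d(Q).$$
Therefore $\gcd(a_n,a_{n+1})\ge n/\lambda-O(1)$. Taking the supremum over $\mathcal F$ proves the lower bound.

*Proof of the upper bound.* Suppose that $\gamma>0$, and that a permutation satisfies $\gcd(a_n,a_{n+1})\ge\gamma n$ for all $n\ge n_0$. In particular $a_n\ge\gamma n$ for these $n$. We may assume that $n_0$ is a square exceeding $z$. Let $N$ be a large square. The implied constants below do not depend on $N$.

Delete from $[n_0,N]$ every index $n$ that is a square or satisfies $a_n>\gamma zn$. The remaining indices form maximal intervals $J=[s,s+r-1]$. Each has $r\le2\sqrt s$ and is followed by a deleted index $s+r\le N$. The string $P_J=(a_n)_{n\in J}$ satisfies $d(P_J)\ge\gamma s$. We estimate $\sum_J g(P_J)$ in two ways.

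If $n,n+1\in J$, then dividing $a_n$ and $a_{n+1}$ by their greatest common divisor gives two integers that are at most $z(1+1/n)<z+1$. These integers are smooth. So all terms of $P_J$ have the same rough part $m\le\gamma zN$. The strings $P_J/m$ with a given rough part $m$ are disjoint and consist of smooth integers. Hence
$$\sum_Jg(P_J)\le\frac{G_z}{\Pi_z}\sum_{\substack{m\le\gamma zN\\ m\text{ rough}}}\frac1m=G_z\log N+O(1). \tag{12}$$

On the other hand, every positive integer up to $\gamma N$ occurs among $a_1,\ldots,a_N$. Thus $\sum_{n\le N}1/a_n\ge\log N-O(1)$. The squares and the indices below $n_0$ contribute $O(1)$ to this sum. The other deleted indices contribute at most $(\gamma z)^{-1}\log N+O(1)$. Therefore
$$\sum_J\sum_{n\in J}\frac2{a_n}\ge\Big(2-\frac2{\gamma z}\Big)\log N-O(1). \tag{13}$$

Finally, the intervals $[s,s+r]$ are disjoint, and $1/s=1/n+O(n^{-3/2})$ for $n\in[s,s+r]$. Hence
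$$\sum_J\frac{|P_J|+1}{d(P_J)}\le\frac1\gamma\sum_J\sum_{n=s}^{s+r}\frac1s\le\frac{\log N}\gamma+O(1). \tag{14}$$

Combining (12), (13) and (14), and letting $N\to\infty$, we obtain $2-G_z\le(1+2/z)/\gamma$. This proves the upper bound. ∎

**Proof of Theorem 3.** Lemma 6 and Proposition 7 give $\kappa\le\frac7{12}(1+2/z)$ for every $z$. Hence $\kappa\le7/12$.

For the lower bound, take $P=(8,24,12,36,9)$. Then $d(P)=8$ and
$$g(P)=\frac79-\frac68=\frac1{36}.$$
On the terms of $P$, the exponent of $2$ minus the exponent of $3$ takes the distinct values $3,2,1,0,-2$. This difference is unchanged by multiplication by $6$, so the strings $6^jP$, $j\ge0$, are pairwise disjoint. It follows that
$$G_3\ge\frac13\cdot\frac1{36}\sum_{j\ge0}6^{-j}=\frac1{90},\qquad\text{and so}\qquad\kappa\ge\frac1{2-1/90}=\frac{90}{179}.$$

It remains to prove computability. Deleting a term $b$ from a string $P$ leaves at most two strings $P'$. They satisfy $d(P')\ge d(P)$ and $\sum(|P'|+1)\le|P|+1$. So the total gain falls by at most $2/b$.

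Restricting the definition of $G_z$ to strings with all terms at most $B$ therefore changes its value by at most
$$2\Pi_z\sum_{\substack{b>B\\ b\text{ smooth}}}\frac1b\;=\;2-2\Pi_z\sum_{\substack{b\le B\\ b\text{ smooth}}}\frac1b.$$
This is an explicit rational number that tends to $0$ as $B\to\infty$, and the restricted supremum is a maximum over finitely many families. Thus each $G_z$ can be computed to any accuracy. By Proposition 7, so can $\kappa$. ∎
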